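\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\Hor}{\mathcal H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
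\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\title[Lattices in the stabilizers of horospheres]{Lattices in the stabilizers of horospheres of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the horospheres of symmetric spaces of noncompact type that admit a compact quotient, or a quotient of finite volume. Apart from direct factors, those with a compact quotient are the horospheres that cover a cusp cross-section of an arithmetic group of $\Q$-rank one, together with four infinite exceptional families. As an application, we determine which horocyclic products of two rank one symmetric spaces are quasi-isometric to a finitely generated group.
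\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which horospheres of a symmetric space of noncompact type have a compact quotient, and which have a quotient of finite volume. In other words, we decide when the stabilizer of a horosphere contains a lattice.

Let $X=G/K$ be such a space. A horosphere $\Hor\subset X$ is a level set of a Busemann function. It is homogeneous under a codimension one subgroup of a parabolic subgroup $P\subset G$. If $X$ has rank one, then $\Hor$ is a nilpotent Lie group and it covers compact nilmanifolds. In higher rank the situation is different. A product of two hyperbolic planes already contains a one-parameter family of horospheres, and only the one isomorphic to $\mathit{Sol}$ has a compact quotient. The known source of compact quotients is reduction theory: the cusp cross-sections of an arithmetic group of $\Q$-rank one are of this form (see for instance \cite{LY}). The problem is to find out whether any other horosphere has one.

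\smallskip

Related questions have been studied from two sides. Oh \cite{Oh} and Benoist and Miquel \cite{BM} proved, in higher rank, the arithmeticity of discrete subgroups that contain an irreducible lattice of a horospherical subgroup. Their groups are Zariski dense in $G$, whereas ours lie in $P$.

On the other side, the horospheres of a product of two rank one spaces are horocyclic products, and they belong to the class of \emph{SOL-like} Lie groups. Eskin, Fisher and Whyte asked which Lie groups are quasi-isometric to a finitely generated group \cite[Question 1.5]{EFW}. For these horocyclic products, Dymarz, Fisher and Xie \cite{DFX} reduced the question to the existence of a lattice in an isometry group, and the non-unimodular ones are excluded (see \cite{DN} for a general result). The unimodular case was left undecided. It is noted in \cite[Appendix B]{DFX} that the general criteria for lattices are hard to check, and a sufficient condition of Sawai and Yamada \cite{SY} is recorded there, which requires the two nilpotent factors to be equal. To our knowledge, no classification was available even for two factors of rank one.

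\smallskip

We solve the problem for every $X$. After removing direct factors, a horosphere has a compact quotient if and only if its stabilizer is unimodular and one of the following holds: $P$ is rational for a $\Q$-form of $G$ of $\Q$-rank one, or the pair of Lie algebras $(\g,\p)$ appears in Table \ref{tab:exc}. For quotients of finite volume the same is true, with the first alternative replaced by the condition that $P$ be a maximal rational parabolic subgroup for some $\Q$-form (Theorem \ref{main}). The horospheres in the table cannot arise from cusps, because the complex simple ideals of $\g_\C$ are not all isomorphic.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
Family & $\g$ & range & nilradical of $\p$\\ \hline
I & $\so(m+1,1)^a\oplus\so(2m+1,1)^b$ & $m\ge2$ & $(\R^m)^a\oplus(\R^{2m})^b$\\
II & $\so(m+2,\C)^a\oplus\so(2m+1,1)^b$ & $m\ge3$ & $(\C^m)^a\oplus(\R^{2m})^b$\\
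III & $\so(m+2,2)^a\oplus\su(m+1,1)^b$ & $m\ge4$ even & $(\heis_{2m+1})^{a+b}$\\
IV & $\so^*(m+4)^a\oplus\su(m+1,1)^b$ & $m\ge6$ even & $(\heis_{2m+1})^{a+b}$\\ \hline
\end{tabular}
\medskip
\caption{The exceptional pairs $(\g,\p)$, with $a,b\ge1$. In $\so(m+2,\C)$ the parabolic fixes an isotropic line. In families III and IV it is the contact parabolic of each factor.}\label{tab:exc}
\end{table}

The paper is organized as follows. Section \ref{sec:prel} collects the facts we need on parabolic subgroups, gradings and lattices.

In Section \ref{sec:rat} we attach to a lattice a rational structure on the nilradical of $\p$, and we show that it extends to $\g$ as soon as the Levi factor is rational (Proposition \ref{extend}). We also construct the lattices of the four exceptional families (Proposition \ref{examples}).

In Section \ref{sec:class} we study how the Levi factor can fail to be rational, treating abelian and non-abelian nilradicals separately. For products of real hyperbolic spaces the obstruction is a restriction on integer matrices whose eigenvalues have few distinct moduli (Lemma \ref{blocks}). This gives the classification, which we make explicit for regular horospheres of irreducible spaces (Corollary \ref{regular}).

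Section \ref{sec:horo} deals with horocyclic products of rank one spaces. We list those with a compact quotient (Theorem \ref{horo}), and for two factors we answer the question of Eskin, Fisher and Whyte (Theorem \ref{qi}).

\section{Preliminaries}\label{sec:prel}

\subsection{Horospheres and parabolic subgroups}

Let $X$ be a symmetric space of noncompact type, with any symmetric metric, and let $G=\Isom(X)^0$. By a \emph{factor} of $\g$ we mean a simple ideal of this real Lie algebra. Let $\Hor$ be a level set of the Busemann function $\beta$ of a point $\xi$ at infinity. The stabilizer of $\xi$ is a parabolic subgroup $P=LN$, with Levi factor $L$ and unipotent radical $N$. The group
\[ G_\Hor=\{g\in P:\beta\circ g=\beta\} \]
is the kernel of a non-trivial homomorphism $P\to\R$, and it acts properly and transitively on $\Hor$. We say that $\Hor$ has a \emph{quotient of finite volume} if $G_\Hor$ contains a lattice, and a \emph{compact quotient} if it contains a uniform lattice.

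Set
\[ \delta(g)=\bigl|\det \Ad(g)|_\n\bigr|,\qquad P^1=\ker\delta,\qquad L^1=L\cap P^1. \]
The modular function of $G_\Hor$ is the restriction of $\delta^{\pm1}$. Hence $G_\Hor$ is unimodular if and only if $G_\Hor=P^1$, and in this case we call $\Hor$ \emph{balanced}. This is necessary for a lattice to exist. Every proper parabolic subgroup is the stabilizer of exactly one point $\xi$ whose horospheres are balanced.

We call $\Hor$, or $\p$, \emph{reduced} if $\p$ contains no factor of $\g$. Every horosphere is the product of a reduced one and a symmetric space. We assume that $\Hor$ is reduced, and return to the general case in Remarks \ref{final}.

The parabolic subalgebra defines a grading $\g=\bigoplus_p\g_p$ with $\fl=\g_0$ and $\n=\bigoplus_{p>0}\g_p$. The space $V=\g_1$ generates $\n$, and $L$ acts faithfully on $V$. We will regard $\fl$ as an algebra of endomorphisms of $\n$ or of $V$. There is a decomposition into ideals
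\[ \fl=\fa\oplus\fm\oplus\fc, \]
where $\fa$ is the split part of the center, $\fm$ is the sum of the noncompact simple ideals and $\fc$ is compact. The weights of $\fa$ on $V$ form a basis $\Sigma$ of $\fa^*$, and we write $V=\bigoplus_{\alpha\in\Sigma}V_\alpha$. Each $V_\alpha$ lies in one factor. The differential of $\delta$ on $\fa$ is a combination of the elements of $\Sigma$ with positive coefficients.

\subsection{Gradings of simple Lie algebras}

Let $\g_\C=\bigoplus_{j\in J}\g^j$ be the decomposition into simple ideals. A factor of $\g$ gives one index $j$, or two conjugate indices if it is a complex Lie algebra. We denote by $\fl^j,\fm^j,\n^j,V^j$ the intersections of $\g^j$ with the complexifications of $\fl,\fm,\n,V$. A nonzero $\fl^j$-invariant ideal of $\n^j$ is invariant under a Borel subalgebra, and therefore
\begin{equation}\label{top}
\text{every nonzero $\fl^j$-invariant ideal of $\n^j$ contains the highest root space.}
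\end{equation}

The next two lemmas are read off from the lists of gradings of depth one and of contact gradings; see \cite[\S3.2]{CS}.

\begin{lem}\label{depth1}
Suppose that $\n^j$ is abelian. If the corresponding factor has real rank one, then it is $\so(n+1,1)$, with Levi factor $\R\oplus\so(n)$ acting on $\R^n$. If it has higher rank, then $V^j$ is an irreducible $\fl^j$-module, $\fm^j\ne0$, and the following hold.
\begin{enumerate}
\item[(i)] Either $\fm^j=[\fl^j,\fl^j]$, or the factor is $\fsl(n,\HH)$ and $V^j=\C^p\otimes\C^2$, with $p=2n-2\ge4$, $[\fl^j,\fl^j]=\fsl_p\oplus\fsl_2$ and $\fm^j=\fsl_p$.
\item[(ii)] If $[\fl^j,\fl^j]$ preserves a nonzero symmetric bilinear form on $V^j$, then $[\fl^j,\fl^j]=\so(V^j)$ and $\g^j\cong\so_{m+2}$, where $m=\dim V^j\ge3$, and the parabolic fixes an isotropic line.
\end{enumerate}
\end{lem}

The grading of $\g^j$ is a \emph{contact grading} when $\n^j$ is a Heisenberg algebra $\heis_{2m+1}$. The bracket then defines a symplectic form on $V^j$ up to a scalar, and $\fl^j=\C\Id\oplus\fk^j$ with $\fk^j\subset\fsp(V^j)$.

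\begin{lem}\label{contact}
A contact grading is of one of the following types:
\begin{enumerate}
\item[(a)] $\g^j=\fsl_{m+2}$, and $\fk^j=\gl_m$ acts on $V^j=\C^m\oplus(\C^m)^*$;
\item[(b)] $\g^j=\so_{m+4}$ with $m\ge3$, and $\fk^j=\fsl_2\oplus\so_m$ acts on $V^j=\C^2\otimes\C^m$;
\item[(c)] $\g^j$ is symplectic or exceptional, and $\fk^j$ is simple and acts irreducibly on $V^j$.
\end{enumerate}
We have $\fm^j=[\fk^j,\fk^j]$, except possibly for the following factors:
\begin{itemize}
\item $\su(m+1,1)$, of type {\rm(a)}, where $\fm^j=0$; this is the only one of real rank one;
\item $\so(m+2,2)$, of type {\rm(b)}, where $\fm^j=\fsl_2$;
\item $\so^*(m+4)$ with $m\ge6$ even, of type {\rm(b)}, where $\fm^j=\so_m$.
\end{itemize}
\end{lem}

The algebra $\so^*(8)\cong\so(6,2)$ is included in the second item.

The Tanaka prolongation of a graded nilpotent Lie algebra is the largest graded Lie algebra that extends it and in which no nonzero element of the added degrees commutes with it. Its part of degree zero is the algebra $\Der_0$ of derivations that preserve the grading. We will use the following theorem of Yamaguchi (see also \cite[Theorem A.1]{KT}).

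\begin{thm}[{\cite[Theorem 5.2]{Ya}}]\label{yam}
The algebra $\g^j$ is the Tanaka prolongation of $\n^j$, unless $\n^j$ is abelian, or the grading is a contact grading, or the grading is of type $(A_l,\{\alpha_1,\alpha_i\})$ with $1<i<l$ or $(C_l,\{\alpha_1,\alpha_l\})$.
\end{thm}

\subsection{Lattices and arithmetic groups}

We need three classical results. A careful discussion of the first one can be found in \cite{Ge}.

\begin{prop}[{\cite[Lemma 3.9]{Mos}}]\label{mostow}
Let $Q$ be a connected Lie group in which no non-trivial compact factor of a Levi subgroup acts trivially on the radical. Then every lattice of $Q$ meets the nilradical in a lattice.
\end{prop}

\begin{prop}[Borel density, {\cite[Proposition 4.7.1]{Mo}}]\label{density}
The Zariski closure of a lattice in a closed subgroup $Q\subset SL(n,\R)$ contains every element of $Q$ that is unipotent, or diagonalizable with positive eigenvalues.
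\end{prop}

\begin{prop}[{\cite[Theorems 4.12 and 4.13]{PR}}]\label{bhc}
Let $\mathbf Q$ be a connected linear algebraic group over $\Q$ without non-trivial $\Q$-characters. Then $\mathbf Q(\Z)$ is a lattice in $\mathbf Q(\R)$. It is uniform if and only if the quotient of $\mathbf Q$ by its unipotent radical is anisotropic over $\Q$.
\end{prop}

We say that $(\g,\p)$ is \emph{arithmetic} if $\p$ is a maximal proper rational parabolic subalgebra for some $\Q$-form of $\g$. We say that it is \emph{cuspidal} if, in addition, the $\Q$-form can be chosen of $\Q$-rank one. The $\Q$-characters of a maximal rational parabolic subgroup form a group of rank one. By Proposition \ref{bhc}, $P^1$ therefore has a lattice if $(\g,\p)$ is arithmetic, and a uniform lattice if it is cuspidal.

\section{Lattices and rational structures}\label{sec:rat}

\subsection{The rational structure defined by a lattice}

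Let $\Gamma$ be a lattice in $P^1$. Passing to a subgroup of finite index, we assume that it lies in the identity component. Let $\Lambda$ be its image in $L^1$.

Since $L$ is reductive and acts faithfully on $\n$, the nilradical of $(P^1)^0$ is $N$ and Proposition \ref{mostow} applies. Thus $\Gamma\cap N$ is a lattice in $N$, and it defines a $\Q$-form of $\n$. The graded algebra associated to the lower central series of $\n$ is identified with $\n$ itself, and $P$ acts on it through $L$. In this way we obtain a \emph{graded} $\Q$-form $\n_\Q$ that is preserved by $\Lambda$. Moreover, $\Lambda$ preserves the lattice $V_\Z$ which is the image of $\Gamma\cap N$ in $V=\n/[\n,\n]$. Hence $\Lambda$ is discrete, so it is a lattice in $L^1$, and it is uniform if $\Gamma$ is.

The group $\Aut(\C)$ acts semilinearly on $\n_\C=\n_\Q\otimes\C$. A subspace of $\n_\C$ or of $\gl(\n_\C)$ is rational if and only if it is stable under this action. We refer to elements of $\Aut(\C)$ as Galois automorphisms.

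Let $\mathbf H$ be the $\Q$-group generated by the identity component of the Zariski closure of $\Lambda$ and by the dilations, which act by $t^p$ on $\g_p$. Let $\h$ be its real Lie algebra.

\begin{lem}\label{hull}
\begin{enumerate}
\item[(i)] We have $\h=\fa\oplus\fm\oplus\fc'$ for a subalgebra $\fc'\subset\fc$. In particular, $\mathbf H$ is reductive.
\item[(ii)] Every nonzero rational $\h$-invariant subspace $U\subset V$ meets every $V_\alpha$ non-trivially.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\h\subset\fl$. By Proposition \ref{density}, the Lie algebra of the Zariski closure of $\Lambda$ contains $\fm$ and $\fa^1=\fa\cap\ker d\delta$. The generator of the dilations lies in $\fa$ and not in $\fa^1$. This proves (i).

A subgroup of finite index of $\Lambda$ preserves the lattice $U\cap V_\Z$ of $U$, so it acts on $U$ with determinant $\pm1$. Hence the linear form
\[ \tr(\,\cdot\,|_U)=\sum_{\alpha\in\Sigma}\dim(U\cap V_\alpha)\,\alpha \]
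vanishes on $\fa^1$. It is then a nonzero multiple of $d\delta$, all of whose coefficients are positive. This proves (ii).
\end{proof}

The difficulty is that $\h$ may miss part of the compact ideal $\fc$, so that $\fl$ need not be rational. When it is, the rational structure extends to $\g$. Extension arguments of a similar kind are used in \cite{Oh,BM}.

\begin{prop}\label{extend}
If $\fl\subset\gl(\n)$ is rational, then $(\g,\p)$ is arithmetic. If in addition $\Gamma$ is uniform, then $(\g,\p)$ is cuspidal.
\end{prop}

\begin{proof}
We have $\Q$-forms $\g_{p,\Q}$ of $\g_p$ for $p\ge0$, compatible with the bracket. The Killing form $\kappa$ of $\g$ is non-degenerate on $\fl$, where it is given by
\[ \kappa(x,y)=\tr_\fl(\ad x\ad y)+2\tr_\n(\ad x\ad y). \]
It is therefore rational on $\g_{0,\Q}$. For $p>0$, let $\g_{-p,\Q}\subset\g_{-p}$ be the $\Q$-form dual to $\g_{p,\Q}$ under $\kappa$, and set $\g_\Q=\bigoplus_p\g_{p,\Q}$.

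Let $x\in\g_q$. Since $\ad x$ is skew-symmetric, the map $\ad x:\g_p\to\g_{p+q}$ is rational if and only if $\ad x:\g_{-p-q}\to\g_{-p}$ is rational. It follows that $\ad x$ preserves $\g_\Q$ for $x\in\g_{0,\Q}$ and for $x\in\g_{1,\Q}$. Now let $y\in\g_{-1,\Q}$. We have just seen that $[y,\g_{1,\Q}]\subset\g_{0,\Q}$. The Jacobi identity and $\g_{p,\Q}=[\g_{1,\Q},\g_{p-1,\Q}]$ give $[y,\g_{p,\Q}]\subset\g_{p-1,\Q}$ for all $p\ge1$. By duality, $\ad y$ preserves $\g_\Q$.

Thus the Lie algebra over $\Q$ generated by $\g_{-1,\Q}$, $\g_{0,\Q}$ and $\g_{1,\Q}$ is contained in $\g_\Q$. It spans $\g$ over $\R$, so it equals $\g_\Q$. Hence $\g_\Q$ is a $\Q$-form of $\g$ for which $\p$ and $\fl$ are rational.

The weight spaces in $V$ of the maximal $\Q$-split central torus of $L$ are rational and $\h$-invariant, and each of them is a sum of some of the $V_\alpha$. By Lemma \ref{hull}(ii) there is only one. This torus then has dimension one, which means that $\p$ is maximal over $\Q$.

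Finally, $\Lambda$ is contained in the arithmetic group $L\cap GL(V_\Z)$. If $\Gamma$ is uniform, this group is cocompact in $L^1$. By Proposition \ref{bhc} the derived group of $L$ is anisotropic, so $\p$ is also minimal over $\Q$.
\end{proof}

\subsection{Construction of lattices}\label{sec:con}

We begin with a quaternionic construction. Let $m=2r\ge4$, let $F$ be a totally real field, and let $B$ be a quaternion division algebra over $F$. The set of real places at which $B$ ramifies can be prescribed arbitrarily. By weak approximation there is a pure quaternion $d\in B$ such that $d^2$ is totally negative. On $W=B^r$ consider the skew-Hermitian form
\[ h(x,y)=\sum_{l=1}^r\bar x_l\,d\,y_l. \]
Let $\mathbf G_B$ be the special unitary group of the orthogonal sum of $h$ and a hyperbolic plane. The stabilizer of an isotropic line is a contact parabolic subgroup. Its nilradical is the Heisenberg algebra $W\oplus F$, whose bracket is a multiple of the reduced trace of $h$. The derived group of its Levi factor is isogenous to $SL_1(B)\times SU(h)$. At the real places of $F$ these groups are as follows:
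\begin{equation}\label{places}
\begin{array}{c|c|c|c}
 & \mathbf G_B & SL_1(B) & SU(h)\\ \hline
B\text{ split} & SO(m+2,2) & SL(2,\R) & SO(m)\\
B\text{ ramified} & SO^*(m+4) & SU(2) & SO^*(m)
\end{array}
\end{equation}

\begin{lem}\label{cusp}
The following pairs are cuspidal:
\begin{enumerate}
\item[(i)] $\so(m+1,1)^k$, $\su(m+1,1)^k$ and $\so(2,1)^a\oplus\so(3,1)^b$, with a minimal parabolic;
\item[(ii)] $\so(m+2,2)^k$ with $m\ge4$ even, with the contact parabolic in each factor.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be totally real of degree $k$. For the first two pairs in (i), take the sum of a hyperbolic plane and a totally definite form of rank $m$, quadratic over $F$ or Hermitian over $F(\sqrt{-1})$ respectively. For the third, take $SL_2$ over a number field with $a$ real and $b$ complex places. For (ii), take $\mathbf G_B$ with $B$ split at all real places. Then $h$ is anisotropic by \eqref{places}, so $\mathbf G_B$ has rank one over $F$. In each case we restrict scalars to $\Q$.
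\end{proof}

For the exceptional families we use the following consequence of Proposition \ref{bhc}. Suppose that $\n$ has a graded $\Q$-form, and that $\mathbf R$ is an anisotropic reductive $\Q$-group of graded automorphisms such that $\mathbf R(\R)^0$ is a cocompact subgroup of $L^1$. Then a subgroup of finite index of $(\mathbf R\ltimes N)(\Z)$ is a uniform lattice in $P^1$. When the $\Q$-form is a Lie algebra over a number field $F$, we denote by $\mathbf T_F$ the torus of elements of norm one of $F$, acting by dilations. It is anisotropic over $\Q$.

\begin{prop}\label{examples}
If $(\g,\p)$ appears in Table \ref{tab:exc}, then $P^1$ has a uniform lattice.
\end{prop}

\begin{proof}
\emph{Family I.} Let $F$ have $a$ real and $b$ complex places. Take $\n_\Q=F^m$, so that $\n=(\R^m)^a\oplus(\C^m)^b$, and take $\mathbf R=\mathbf T_F$. This torus acts by similarities on each of the $a+b$ summands, and it has real rank $a+b-1$. Hence it is cocompact in $L^1$.

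\emph{Family II.} Let $F_0$ be totally real of degree $a+b$. Let $F$ be a quadratic extension of $F_0$ in which exactly $a$ real places become complex. Take $\n_\Q=F^m$, so that
\[ \n=(\C^m)^a\oplus(\R^m\oplus\R^m)^b. \]
The form $q=x_1^2+\dots+x_m^2$ is anisotropic over $F$, because $b\ge1$. Take $\mathbf R=SO(q)\cdot\mathbf T_{F_0}$. On each summand $\C^m$ it acts through $SO(m,\C)$ and real scalars. On each summand $\R^m\oplus\R^m$ it acts through $SO(m)\times SO(m)\subset SO(2m)$ and a single real scalar. Hence it is cocompact in $L^1$.

\emph{Families III and IV.} Let $F$ be totally real of degree $a+b$, and take $\n_\Q=W\oplus F$. For family III, let $B$ ramify at exactly $b$ real places and take $\mathbf R=SL_1(B)\cdot\mathbf T_F$. For family IV, let $B$ split at exactly $b$ real places and take $\mathbf R=SU(h)\cdot\mathbf T_F$.

In both cases, \eqref{places} shows that the semisimple part of $\mathbf R$ is compact at these $b$ places. In particular $\mathbf R$ is anisotropic. A compact subgroup of $Sp(2m,\R)$ is conjugate into $U(m)$. Thus, at these places, we can identify $\heis_{2m+1}$ with the nilradical of the parabolic of $\su(m+1,1)$ in such a way that $\mathbf R$ acts through the Levi factor $\R_{>0}\times U(m)$. At the other $a$ places, $\mathbf R$ contains the noncompact simple factor of the Levi subgroup of $SO(m+2,2)$ or of $SO^*(m+4)$ respectively. Hence $\mathbf R(\R)^0$ is cocompact in $L^1$.
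\end{proof}

\section{Lattices in the stabilizers of horospheres}\label{sec:class}

Throughout \S\ref{sec:ab} and \S\ref{sec:nonab}, $\Gamma$ is a lattice in $P^1$ and we keep the notation of Section \ref{sec:rat}. We will prove that
\begin{equation}\label{goal}
\text{$\fl$ is rational, or $(\g,\p)$ is cuspidal, or $(\g,\p)$ appears in Table \ref{tab:exc}.}
\end{equation}

Let $U$ be the intersection of $V$ with the center of $\n$. It is rational and $\fl$-invariant. By \eqref{top}, $U_\C$ meets $V^j$ non-trivially if and only if $\n^j$ is abelian. It follows from Lemma \ref{hull}(ii) that either all the $\n^j$ are abelian or none of them is. We consider these two cases in turn.

\subsection{Abelian nilradical}\label{sec:ab}

Here $\n=V$, and each factor of $\g$ contains exactly one $V_\alpha$. Thus $\fa$ consists of the endomorphisms that are scalar on each $V_\alpha$. Let $\mathbf Z$ be the connected center of $\mathbf H$. By Lemma \ref{hull}(i), it is a $\Q$-torus whose maximal $\R$-split subtorus has Lie algebra $\fa$.

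\subsubsection{All factors have real rank one}

In this case $X$ is a product of real hyperbolic spaces, and the dimensions of the $V_\alpha$ are controlled by the next lemma. For two summands, the restriction on the dimensions is contained in the description by Dubickas and Smyth \cite{DS} of the algebraic units whose conjugates lie on two circles. The dimensions $(1,2t)$ and $(1,\dots,1,2t)$ were treated in \cite{AO} and \cite{DV}, in connection with locally conformally K\"ahler metrics.

\begin{lem}\label{blocks}
Let $V$ be a real vector space with a $\Q$-form, let $V=V_1\oplus\dots\oplus V_k$ be a decomposition over $\R$, and let $\mathbf T\subset GL(V)$ be a $\Q$-torus. Assume that:
\begin{enumerate}
\item[(i)] the Lie algebra of the maximal $\R$-split subtorus of $\mathbf T$ consists of all the endomorphisms that are scalar on each $V_i$;
\item[(ii)] some Galois orbit of weights of $\mathbf T$ contains a weight of every $V_i$.
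\end{enumerate}
Then there is an integer $m$ such that $\dim V_i\in\{m,2m\}$ for all $i$.
\end{lem}

\begin{proof}
By (i), the set $\Omega$ of weights of $\mathbf T$ is the disjoint union of the sets $\Omega_i$ of weights of the $V_i$. For $A\subset\Omega$, let $|A|$ be the sum of the multiplicities of its elements, and let $1_A$ be its indicator function. Then $|\Omega_i|=\dim V_i$, and $|A|$ is invariant under Galois automorphisms. Complex conjugation $c$ preserves each $\Omega_i$.

Pairing with weights identifies the rational cocharacters of $\mathbf T$ with a space $M$ of functions $\Omega\to\Q$, which is stable under Galois automorphisms. By (i), the elements of $M$ fixed by $c$ are exactly the functions that are constant on each $\Omega_i$. In particular $1_{\Omega_i}\in M$.

Fix $i$ and $l$. By (ii) there is a Galois automorphism $\sigma$ such that $A=\sigma\Omega_l$ meets $\Omega_i$. The function $1_A+1_{cA}$ lies in $M$ and is fixed by $c$. It therefore takes a constant value $e\in\{1,2\}$ on $\Omega_i$. Summing over $\Omega_i$ with multiplicities, we get
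\[ 2\,|\sigma\Omega_l\cap\Omega_i|=e\,|\Omega_i|. \]
The same argument, applied to $\sigma^{-1}\Omega_i$ and $\Omega_l$, gives
\[ 2\,|\Omega_l\cap\sigma^{-1}\Omega_i|=e'\,|\Omega_l|,\qquad e'\in\{1,2\}. \]
The left-hand sides are equal, so $\dim V_i/\dim V_l\in\{\frac12,1,2\}$. It suffices to take for $m$ the smallest dimension.
\end{proof}

The sum of the weight spaces of $\mathbf Z$ over a Galois orbit is rational and $\h$-invariant. By Lemma \ref{hull}(ii), we may apply Lemma \ref{blocks} to $\mathbf Z$ and the $V_\alpha$. Hence
\begin{equation}\label{realhyp}
\g=\so(m+1,1)^a\oplus\so(2m+1,1)^b,\qquad a\ge1,\ b\ge0.
\end{equation}
If $b=0$ or $m=1$, the pair is cuspidal by Lemma \ref{cusp}. Otherwise it belongs to family I. This proves \eqref{goal}.

\subsubsection{Some factor has higher rank}

Let $\s=[\h,\h]_\C$. This is a rational semisimple Lie algebra with $\fm_\C\subset\s\subset[\fl,\fl]_\C$. Let $\mathcal W$ be the set of isotypic components of the $\s$-module $V_\C$. They are $\h$-invariant, and they are permuted by the Galois automorphisms.

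Let $j$ belong to a factor of higher rank. By Lemma \ref{depth1}(i), either $\s$ acts on $V^j$ as $[\fl^j,\fl^j]$, or $V^j=\C^p\otimes\C^2$ with $p\ge4$ and $\s$ acts as $\fsl_p$. In both cases $V^j$ is isotypic and
\begin{equation}\label{levi}
\fl^j=\s|_{V^j}+\End_\s(V^j).
\end{equation}
The ideal $\fm^j$ of $\s$ has no nonzero invariant vector in $V^j$, and it acts trivially on every other $V^{j'}$. Therefore $V^j\in\mathcal W$, and no other element of $\mathcal W$ has the same annihilator in $\s$.

The sum of the components outside the Galois orbit of $V^j$ is rational and $\h$-invariant. It does not meet the $V_\alpha$ of the factor of $j$, so it is zero by Lemma \ref{hull}(ii). We conclude that
\begin{equation}\label{trans}
\text{the elements of $\mathcal W$ are Galois conjugate and have distinct annihilators.}
\end{equation}

If every factor has higher rank, then \eqref{levi} gives $\fl_\C=\bigoplus_{W\in\mathcal W}(\s|_W+\End_\s(W))$. This algebra is Galois stable, so $\fl$ is rational.

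Suppose now that some factor has rank one, and let $V_\alpha$ be its part of degree one. The algebra $[\h,\h]$ preserves an inner product on $V_\alpha$, which we extend bilinearly to $V_{\alpha,\C}$. If an irreducible $\s$-module occurs in $V_{\alpha,\C}$, so does its dual, and the two have the same annihilator. By \eqref{trans}, they are isomorphic, and every irreducible constituent of $V_\C$ is self-dual. This excludes the case $\s|_{V^j}=\fsl_p$ with $p\ge4$. Hence $V^j$ is irreducible, and by \eqref{trans} so is every $W\in\mathcal W$.

It follows that $V_{\alpha,\C}$ is a sum of elements of $\mathcal W$. Being self-dual and pairwise non-isomorphic, they are mutually orthogonal and non-degenerate. Each such $W$ is not orthogonal to $\overline W$, since the inner product is definite. Therefore
\begin{equation}\label{realW}
W=\overline W\quad\text{for every component $W$ in a factor of rank one.}
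\end{equation}
By \eqref{trans}, all the components carry an invariant symmetric form and have the same dimension $m$. Lemma \ref{depth1}(ii) now shows that $m\ge3$, that $\g^j\cong\so_{m+2}$ for each $j$ in a factor of higher rank, and that $\s|_W=\so(W)$ for every $W\in\mathcal W$.

By Schur's lemma, $\mathbf Z$ acts on each $W$ by a character. By \eqref{trans}, the number $e$ of components on which it acts by that same character does not depend on $W$. Components in different factors have different characters, because $\fa$ separates the $V_\alpha$. For a component in a factor of rank one, the character is defined over $\R$ by \eqref{realW}, so it is determined by its restriction to $\fa$. Thus a factor of rank one contains exactly $e$ components. A factor of higher rank contains at least $e$ components and at most two.

If $e=1$, then $\fl_\C=\bigoplus_{W\in\mathcal W}(\s|_W+\C\Id_W)$, so $\fl$ is rational. If $e=2$, then every factor of higher rank is $\so(m+2,\C)$ and every factor of rank one is $\so(2m+1,1)$. This is family II, and \eqref{goal} is proved for abelian $\n$.

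\subsection{Non-abelian nilradical}\label{sec:nonab}

We now assume that no $\n^j$ is abelian, so that $V$ meets the center of $\n$ trivially.

\begin{lem}\label{permute}
The Galois automorphisms permute the ideals $\n^j$ transitively.
\end{lem}

\begin{proof}
Let $C$ be the algebra of linear maps $\varphi$ of $\n_\C$ that preserve the grading and satisfy $\varphi[x,y]=[\varphi x,y]=[x,\varphi y]$. It is Galois stable. For $\varphi,\psi\in C$ we have
\[ [\varphi\psi x,y]=\varphi[x,\psi y]=[\varphi x,\psi y]=[\psi\varphi x,y]. \]
Hence $\varphi\psi-\psi\varphi$ takes values in the center of $\n_\C$, and so it vanishes on $V_\C$. An element of $C$ is determined by its restriction to $V_\C$, so $C$ is commutative.

It follows that $C$ has finitely many idempotents. The connected group $L^0$ acts on $C$ by conjugation, so it fixes each of them. The image of an idempotent is therefore an $\fl$-invariant ideal. By \eqref{top}, $\n^j$ is not the direct sum of two nonzero such ideals. Thus the projections onto the $\n^j$ are exactly the primitive idempotents of $C$, and they are permuted.

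The sum of the $V^j$ over an orbit is rational and $\h$-invariant. By Lemma \ref{hull}(ii), the orbit contains an index from each factor. It is stable under complex conjugation, so it is all of $J$.
\end{proof}

Each $\n^j$ has a Chevalley basis with rational structure constants. The lemma thus implies that the $\n^j$ are isomorphic as graded complex Lie algebras. Let $\h^j\subset\fl^j$ be the restriction of $\h_\C$ to $\n^j$. The Galois automorphisms permute the pairs $(\n^j,\h^j)$ transitively. To prove that $\fl$ is rational, it suffices to describe $\fl^j$ in terms of $(\n^j,\h^j)$ by a rule that does not depend on $j$.

\subsubsection{The algebras $\n^j$ are not Heisenberg algebras}

Suppose first that some $\g^j$ is the Tanaka prolongation of $\n^j$. Every other $\g^{j'}$ embeds in this prolongation as a graded subalgebra with the same positive part. Comparing dimensions, it has the same negative part too, so it is the whole prolongation. Hence $\fl^j=\Der_0(\n^j)$ for all $j$, and $\fl$ is rational.

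Otherwise, by Theorem \ref{yam}, each grading is of type $(A_l,\{\alpha_1,\alpha_i\})$ with $1<i<l$ or $(C_l,\{\alpha_1,\alpha_l\})$. In the Satake diagram of a noncompact, non-split real form of $A_l$ or $C_l$, the node $\alpha_1$ is black or is joined to $\alpha_l$ by an arrow, the latter only in type $A_l$. These gradings therefore occur only in split or complex factors. For such a factor, $\fm^j=[\fl^j,\fl^j]$ and the projection of $\fa$ spans the center of $\fl^j$. Hence $\fl^j=\h^j$ for all $j$, and $\fl$ is rational.

\subsubsection{The algebras $\n^j$ are Heisenberg algebras}

Write $\dim V^j=2m$. Since $\mathbf H$ contains the dilations, we have
\[ \h^j=\C\Id\oplus\fu^j,\qquad \fm^j\subset\fu^j\subset\fk^j, \]
where $\fu^j=\h^j\cap\fsp(V^j)$ is reductive and $\fm^j$ is an ideal of $\fu^j$. The pairs $(V^j,\fu^j)$ are Galois conjugate. We denote by $Z(\cdot)$ the centralizer in $\fsp(V^j)$, and we use the types of Lemma \ref{contact}.

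\smallskip

\emph{Case 1: some index is of type {\rm(c)}.} For this index $\fu^j=\fk^j$ is simple and irreducible, so every $\fu^j$ is simple and irreducible. This excludes type (a), where $\fk^j$ is reducible. It also excludes type (b), where $\fu^j$ would equal $\fm^j$ and would be a simple ideal of $\fsl_2\oplus\so_m$, which acts reducibly. Hence $\fk^j=\fu^j$ for all $j$, and $\fl$ is rational.

\smallskip

\emph{Case 2: all indices are of type {\rm(a)}.} If every factor is $\su(m+1,1)$, the pair is cuspidal by Lemma \ref{cusp}. Otherwise, let $j$ belong to a factor of higher rank. If $m\ge2$, then $[\fu^j,\fu^j]=\fsl_m$. If $m=1$, the factor is $\fsl(3,\R)$ or $\fsl(3,\C)$, and $\fu^j=\gl_1$ because $\fa\subset\h$. Comparing dimensions, the same equalities hold for every $j$. In both cases $\fk^j=\fu^j+Z(\fu^j)$ for all $j$, and $\fl$ is rational.

\smallskip

\emph{Case 3: some index is of type {\rm(b)} and none is of type {\rm(c)}.} Here $m\ge3$, and $\fsl_m$ does not embed in $\fsl_2\oplus\so_m$. Hence every factor of type (a) is $\su(m+1,1)$.

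Suppose that $\fu^j=\fk^j$ for some $j$ of type (b). Then every $\fu^j$ is irreducible, so every index is of type (b). Comparing dimensions, $\fk^j=\fu^j$ for all $j$, and $\fl$ is rational.

We may thus assume that $\fu^j\ne\fk^j$ for every $j$ of type (b). By Lemma \ref{contact}, each factor of type (b) is $\so(m+2,2)$, or $\so^*(m+4)$ with $m\ge6$ even. The two cannot both occur, since $\fu^j$ would then have ideals isomorphic to $\fsl_2$ and to $\so_m$, and would equal $\fk^j$. There are three possibilities left.

\begin{itemize}
\item $\g=\so^*(m+4)^a\oplus\su(m+1,1)^b$ with $m\ge6$ even. If $b\ge1$, this is family IV. If $b=0$, then $\fm^j$ is the only ideal of $\fu^j$ isomorphic to $\so_m$, and $\fk^j=\fm^j+Z(\fm^j)$. Hence $\fl$ is rational.

\item $\g=\so(m+2,2)^a\oplus\su(m+1,1)^b$ with $m$ even. If $b\ge1$, this is family III. If $b=0$, the pair is cuspidal by Lemma \ref{cusp}.

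\item $\g=\so(m+2,2)^a\oplus\su(m+1,1)^b$ with $m$ odd. For $j$ of type (b), $\fm^j\cong\fsl_2$ is an ideal of $\fu^j$ for which $V^j$ is a sum of two-dimensional irreducible modules. Every $\fu^j$ then has an ideal with this property. For an index of type (a), the submodule $\C^m$ would have even dimension, so $b=0$. A second ideal with this property would lie in $Z(\fm^j)=\so_m$, and would again force $m$ to be even. Thus $\fm^j$ is determined by $(V^j,\fu^j)$, and $\fk^j=\fm^j+Z(\fm^j)$. Hence $\fl$ is rational.
\end{itemize}

This completes the proof of \eqref{goal}.

\subsection{The classification}

Propositions \ref{extend} and \ref{examples}, together with \eqref{goal} and the remark following Proposition \ref{bhc}, give our main result.

\begin{thm}\label{main}
Let $\Hor$ be a reduced horosphere in a symmetric space of noncompact type, and let $\p\subset\g$ be the associated parabolic subalgebra.
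\begin{enumerate}
\item[(i)] $\Hor$ has a compact quotient if and only if it is balanced and either $\p$ is rational for a $\Q$-form of $\g$ of $\Q$-rank one, or $(\g,\p)$ is isomorphic to a pair in Table \ref{tab:exc}.
\item[(ii)] $\Hor$ has a quotient of finite volume if and only if it is balanced and either $\p$ is a maximal proper rational parabolic subalgebra for a $\Q$-form of $\g$, or $(\g,\p)$ is isomorphic to a pair in Table \ref{tab:exc}.
\end{enumerate}
\end{thm}

\begin{rems}\label{final}
(i) The two alternatives exclude each other. Indeed, if a reduced $\p$ is maximal over $\Q$, then $\g$ is $\Q$-simple, so all the $\g^j$ are isomorphic. This fails for every pair in Table \ref{tab:exc}.

\smallskip\noindent
(ii) An arbitrary horosphere has the form $\Hor'\times X''$, with $\Hor'$ reduced and $X''$ a symmetric space of noncompact type. It has a compact quotient, or one of finite volume, if and only if $\Hor'$ does. In one direction, $X''$ has a compact quotient by \cite{Bo}. Conversely, let $\Gamma$ be a lattice in $G_{\Hor'}\times\Isom(X'')^0$. Then $\Hor'$ is balanced, and Proposition \ref{mostow} still shows that $\Gamma\cap N$ is a lattice in $N$. The image $\Lambda$ of $\Gamma$ in $L^1$ preserves $V_\Z$, so it is a lattice, uniform if $\Gamma$ is. Nothing else about $\Gamma$ was used in the proof.

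\smallskip\noindent
(iii) The theorem classifies the horospheres, and not the lattices. It does not assert that a given lattice of $P^1$ is contained in a lattice of $G$.
\end{rems}

A horosphere is \emph{regular} if $P$ is a minimal parabolic subgroup. For these the answer is very short.

\begin{cor}\label{regular}
A regular horosphere in an irreducible symmetric space of rank at least two has a quotient of finite volume if and only if it is balanced and $\g$ is one of
\[ \fsl(3,\R),\qquad\fsl(3,\C),\qquad\fsl(3,\HH),\qquad\mathfrak e_{6(-26)}. \]
In these cases it has a compact quotient.
\end{cor}

\begin{proof}
The nodes of the Dynkin diagram of $\g_\C$ that define a maximal rational parabolic form a single orbit of a group of diagram automorphisms \cite[\S6]{BT}. For a minimal real parabolic, they are the white nodes of the Satake diagram. Inspection of the diagrams of real rank at least two leaves the four algebras in the statement.

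In these algebras $\n=\mathbb K\oplus\mathbb K\oplus\mathbb K$, where $\mathbb K$ is $\R$, $\C$, $\HH$ or the octonions. The first two summands form $V$, and the bracket of $(x,y)$ and $(x',y')$ is $xy'-x'y$. Let $D$ be a rational form of $\mathbb K$ and let $F\subset\R$ be a quadratic field. Let $x\mapsto x^*$ be the anti-involution of $D\otimes F\subset\mathbb K$ given by conjugation on both $D$ and $F$. Then
\[ \{(x,x^*,z):x,z\in D\otimes F,\ z^*=-z\} \]
is a graded $\Q$-form of $\n$. The torus $\mathbf T_F$ acts on it by $(x,y,z)\mapsto(ux,u^{-1}y,z)$, and it is cocompact in $L^1$. We obtain a uniform lattice as in \S\ref{sec:con}.
\end{proof}

\section{Lattices in horocyclic products}\label{sec:horo}

Let $X_1,\dots,X_k$ be symmetric spaces of rank one and noncompact type, with arbitrary normalizations of their metrics. Choose Busemann functions $\beta_i$ on $X_i$. The \emph{horocyclic product}
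\[ X_1\bowtie\dots\bowtie X_k=\{(x_1,\dots,x_k):\beta_1(x_1)+\dots+\beta_k(x_k)=0\} \]
is a reduced horosphere of $X_1\times\dots\times X_k$. It is a solvable Lie group $(N_1\times\dots\times N_k)\rtimes\R^{k-1}$ with a left invariant metric. Let $h_i$ be the volume entropy of $X_i$. The unit vector of $\fa$ in the $i$-th factor has trace $\pm h_i$ on $\n$, so this horosphere is balanced if and only if $h_1=\dots=h_k$.

\begin{thm}\label{horo}
The horocyclic product $X_1\bowtie\dots\bowtie X_k$ has a quotient of finite volume if and only if $h_1=\dots=h_k$ and one of the following holds:
\begin{enumerate}
\item[(i)] all the $X_i$ are isometric;
\item[(ii)] all the $X_i$ are real hyperbolic, and their dimensions lie in $\{m+1,2m+1\}$ for some $m\ge1$.
\end{enumerate}
In these cases it has a compact quotient.
\end{thm}

\begin{proof}
Suppose that there is a lattice, so that the entropies agree. If $\n$ is abelian, \eqref{realhyp} gives (ii). Otherwise, by Lemma \ref{permute}, the dimensions of $\g_1$ and $\g_2$ are the same in all the factors. They are $(2n,1)$, $(4n,3)$ or $(8,7)$ for the complex, quaternionic and octonionic hyperbolic spaces, and they determine $X_i$ up to scaling. Since the entropies agree, we get (i).

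Conversely, case (ii) is covered by Lemma \ref{cusp} and Proposition \ref{examples}. In case (i), choose a graded $\Q$-form of the Lie algebra of $N_1$, and tensor it with a totally real field $F$ of degree $k$. This gives a graded $\Q$-form of $\n$ for which $\mathbf T_F$ is cocompact in $L^1$.
\end{proof}

For two factors, this also settles the large scale question.

\begin{thm}\label{qi}
The horocyclic product $X_1\bowtie X_2$ is quasi-isometric to a finitely generated group if and only if $h_1=h_2$ and either $X_1$ is isometric to $X_2$, or $X_1$ and $X_2$ are real hyperbolic spaces of dimensions $m+1$ and $2m+1$, in some order, for some $m\ge1$.
\end{thm}

\begin{proof}
The conditions are sufficient by Theorem \ref{horo}. Conversely, suppose that a finitely generated group is quasi-isometric to $S=X_1\bowtie X_2=(N_1\times N_2)\rtimes\R$.

If $h_1\ne h_2$, every compactly generated locally compact group quasi-isometric to $S$ is non-unimodular \cite[Theorem A]{DN}. Hence $h_1=h_2$, and $S$ is unimodular. The groups $N_i$ are Carnot groups, so \cite[Theorem 1.5]{DFX} applies: there is a left invariant metric $g_0$ on $S$ such that our group is, up to finite index and finite kernel, a lattice in $\Isom(S,g_0)$. Since $S$ is unimodular and completely solvable, $\Isom(S,g_0)^0=S\rtimes K_0$ for a compact connected group $K_0$ of automorphisms of $S$ \cite{GW}.

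The group $K_0$ acts trivially on the one-dimensional quotient of the Lie algebra of $S$ by $\n$. By complete reducibility, it fixes a vector $Y+x$, where $Y$ spans $\fa^1$ and $x\in\n$. Since $\ad Y$ is invertible on $\n$, this vector is conjugate to $Y$ under $N$. We may therefore assume that $K_0$ fixes $Y$. It then preserves the eigenspaces of $\ad Y$, so it acts by graded automorphisms on each $N_i$.

Every compact connected group of graded automorphisms of $N_i$ is conjugate into the Levi factor of the parabolic subgroup of $\Isom(X_i)^0$. In the real and complex cases, this is the conjugacy of compact subgroups of $GL(n,\R)$ and of $Sp(2n,\R)$ into $O(n)$ and $U(n)$. In the other two cases it follows from Theorem \ref{yam}, because the Levi factor is then the whole identity component of the group of graded automorphisms. Thus $S\rtimes K_0$ embeds as a closed cocompact subgroup of $P^1$. Hence $P^1$ has a lattice, and Theorem \ref{horo} applies.
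\end{proof}

\begin{exa}
For $1\le p\le q$, consider the unimodular group $\R^{p+q}\rtimes\R$ in which $t$ acts by
\[ \operatorname{diag}\bigl(e^{t/p}I_p,\;e^{-t/q}I_q\bigr). \]
It is the horocyclic product of two real hyperbolic spaces of dimensions $p+1$ and $q+1$ and of entropy one. It is quasi-isometric to a finitely generated group exactly when $q=p$ or $q=2p$. The first case includes $\mathit{Sol}$, and the second is family I when $p\ge2$. By contrast, the horocyclic product of a real hyperbolic space and the complex hyperbolic plane is never quasi-isometric to a finitely generated group, however the two metrics are scaled.
\end{exa}

\end{document}
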